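\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Prime}{\mathit{Pr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[The theory of integers with primes]{Decidability and supersimplicity
of the integers with primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C10, 03B25, 11A41}
\keywords{Quantifier elimination, Decidability, Supersimplicity, Primes,
Dickson's conjecture}

\begin{abstract}
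Let $\Prime$ be the set of integers with prime absolute value. Kaplan and
Shelah deduced from Dickson's conjecture that $\Th(\Zz,+,0,1,\Prime)$ is
decidable, unstable and supersimple of $U$-rank $1$. We give a short
self-contained proof, in which quantifiers are eliminated by one explicit
formula. We also give an elementary proof of instability that does not use
the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The additive group of integers has a decidable and superstable theory, and
one may ask how much of this survives when a set of arithmetic interest is
named. The positive primes destroy both properties. Bateman, Jockusch and
Woods \cite{BJW} showed that, under Dickson's conjecture, multiplication is
definable in $\Nn$ from addition and the primes, and a recent preprint of
Nieuwveld \cite{Nie} obtains undecidability without the conjecture.

The picture changes if the predicate is made symmetric. Put
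$\Prime=\{\pm p\mid p\text{ is prime}\}$ and $T=\Th(\Zz,+,0,1,\Prime)$. By
a \emph{form} we mean a polynomial $ax+b$ with $a,b\in\Zz$ and $a\geq1$. A
finite set $F$ of forms is \emph{admissible} if for every prime $p$ there is
$r\in\Zz$ such that $p\nmid f(r)$ for all $f\in F$.

\begin{conjecture}[\textbf{D}; Dickson \cite{Dic}]
If $F$ is admissible, then for infinitely many $m\in\Nn$ all the numbers
$f(m)$, $f\in F$, are prime.
\end{conjecture}

One often asks also that $b\geq0$. This makes no difference, as we can
replace $x$ by $x+c$ for a large $c$. Our aim is a simpler proof of the
following theorem.

\begin{thm}[Kaplan and Shelah {\cite[Theorem 1.2]{KS}}]\label{thm:main}
If (D) holds, then $T$ is decidable, unstable and supersimple of
$U$-rank~$1$.
\end{thm}

The proof in \cite{KS} adds predicates for all the sets $n\Zz$ and
$n\Prime$, and eliminates quantifiers by a back-and-forth argument between
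pure subgroups of a saturated model. The new predicates are removed in two
successive reductions, and both are repeated in the study of forking.
Decidability is obtained by collecting the axioms that were used. Bhardwaj and
Tran \cite{BT} followed a similar plan for the square-free integers.
Martin-Pizarro and Palac\'in \cite{MP} then gave a common treatment of
supersimplicity for both examples. They merge the reductions into one lemma,
keep the extra predicates and the back-and-forth argument, and quote the
arithmetic input from \cite{KS}.

We name the functions $\fl{x/n}$ instead, and observe that
\begin{equation}\label{eq:zero}
z=0\iff\Prime(6z+2),
\end{equation}
since $2(3z+1)\in\Prime$ exactly when $3z+1=\pm1$. Equations, congruences
and membership in $n\Prime$ then all become Boolean combinations of formulas
of one kind, namely $\Prime(t)$ for a term $t$. A single substitution makes
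the terms linear in the quantified variable, and the quantifier is removed by
formula \eqref{eq:qe} below. This is already a decision procedure. It needs
no back-and-forth system, pure closures, axiomatization or prior quantifier
elimination for $(\Zz,+)$. The same normal form also settles forking.

Several ingredients are borrowed. The use of integer parts for additive
arithmetic goes back to Skolem \cite{Sko}, and replacing a quantifier by
finitely many test terms is familiar from Cooper's algorithm \cite{Coo}. From
\cite{KS} we take the order of the argument, the splitting into residue
classes, the bound on the primes that can obstruct admissibility, and the
indiscernibility argument that ends the proof of Theorem \ref{thm:rank} (see
also \cite{MP}). Lemma \ref{lem:composite} is their Lemma 2.3. Like them we
prove it by passing to a subprogression, but taking least prime factors lets
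us do so in one step, with no induction. No result of these papers is assumed.

Kaplan and Shelah also point out that instability follows without (D) from
the proof of the Green--Tao theorem, an observation they credit to Ziegler.
In Theorem \ref{thm:IP}, which is not needed for Theorem \ref{thm:main}, we
derive it from Chebyshev's bound and the Sauer--Shelah lemma.

\section{Quantifier elimination}

We begin by showing that (D) lets us prescribe composite values as well as
prime ones.

\begin{lem}\label{lem:composite}
Assume (D). Let $F$ and $G$ be disjoint finite sets of forms, with $F$
admissible. Then there are infinitely many natural numbers at which every
$f\in F$ is prime and every $g\in G$ is composite.
\end{lem}

\begin{proof}
By (D), choose $m$ such that every $f(m)$ is prime. Take it so large that
every $g(m)$ exceeds $1$, and that $g(m)\neq f(m)$ and $g(m)<f(m)^2$ for all
$f\in F$, $g\in G$. Let $q_g$ be the least prime factor of $g(m)$, and put
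$Q=\prod_{g\in G}q_g$. Either $q_g=g(m)$ or $q_g^2\leq g(m)$, so $q_g$ is
none of the primes $f(m)$.

It follows that $\{f(Qx+m)\mid f\in F\}$ is admissible: if $p\mid Q$ take
$x=0$, and if $p\nmid Q$ then $Qx+m$ runs through all residues modulo $p$. By
(D), infinitely many $s\geq1$ make every $f(Qs+m)$ prime. For such $s$, the
number $g(Qs+m)$ is a multiple of $q_g$ and is larger than $q_g$.
\end{proof}

Let $L^*$ consist of $+,-,0,1,\Prime$ and a function symbol for
$x\mapsto\fl{x/n}$ for each $n\geq1$, and let $T^*$ be the $L^*$-theory of
$\Zz$. This is an expansion of $T$ by definitions, so it suffices to prove
Theorem \ref{thm:main} for $T^*$. Note that divisibility of $z$ by $n$ is
expressed by $z=n\fl{z/n}$.

A \emph{pattern} is a formula
\[
\sigma(x,\bar y)=\bigwedge_{i\in I}\Prime(a_ix+y_i)\wedge
\bigwedge_{j\in J}\neg\Prime(a_jx+y_j),
\]
where $I,J$ are disjoint finite sets, possibly empty, and the coefficients
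$a_i,a_j$ are positive integers. A tuple $\bar b$ in a model of $T^*$ is
\emph{unobstructed} for $\sigma$ if
\begin{itemize}
\item[(A)] $(a_i,b_i)\neq(a_j,b_j)$ for all $i\in I$ and $j\in J$, and
\item[(B)] for every standard prime $p$ there is $0\leq r<p$ such that
$p\nmid a_ir+b_i$ for all $i\in I$.
\end{itemize}
Put $N=\sum_{i\in I}a_i$. For $p>N$ condition (B) is automatic: each $a_i$ is
invertible modulo $p$, so each $i\in I$ excludes just one $r$, and $|I|<p$.
Hence being unobstructed is expressed by a quantifier-free formula
$\theta_\sigma(\bar y)$, which we can write down from $\sigma$.

\begin{lem}\label{lem:dichotomy}
Assume (D), and let $\bar b$ be a tuple in a model of $T^*$. If
$\theta_\sigma(\bar b)$ holds, then $\sigma(x,\bar b)$ has infinitely many
solutions. Otherwise every solution is one of the finitely many elements
$\fl{(e-b_i)/a_i}$, where $i\in I$ and $e\in\Zz$, $|e|\leq N$.
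\end{lem}

\begin{proof}
For fixed $\sigma$ the statement is expressed by a set of first-order
sentences, so we may work in $\Zz$. The first assertion is then Lemma
\ref{lem:composite}. For the second, let $c$ be a solution. Its existence
gives (A), so (B) fails for some prime $p\leq N$. Hence $p\mid a_ic+b_i$ for
some $i\in I$. As $a_ic+b_i\in\Prime$, this means that $a_ic+b_i=\pm p$.
\end{proof}

Next we reduce all quantifier-free formulas to patterns.

\begin{lem}\label{lem:normal}
Given a quantifier-free $L^*$-formula $\varphi(x,\bar y)$, we can compute
$n\geq1$ and, for each $0\leq r<n$, a formula equivalent in $T^*$ to
$\varphi(nx+r,\bar y)$ which is a finite disjunction of formulas
\[
\chi(\bar y)\wedge\sigma(x,\bar t(\bar y)),
\]
with $\chi$ quantifier-free, $\sigma$ a pattern and $\bar t$ a tuple of terms.
\end{lem}

\begin{proof}
We work in $\Zz$. By \eqref{eq:zero}, we may assume that each atomic
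subformula of $\varphi$ is $\Prime(t)$ for some term $t(x,\bar y)$.

Call $n\geq1$ a \emph{step} for $t$ if $t(x+n,\bar y)-t(x,\bar y)$ depends on
neither $x$ nor $\bar y$. Positive multiples of a step are steps. Variables
and constants have step $1$, a common step for $t$ and $t'$ is a step for
$t+t'$ and $-t$, and if $n$ is a step for $t$ then $mn$ is a step for
$\fl{t/m}$. So we can compute a common step $n$ for the terms in $\varphi$.
Each of these terms satisfies
\[
t(nx+r,\bar y)=ax+t(r,\bar y),\qquad\text{where }a=t(n,\bar0)-t(0,\bar0)\in\Zz.
\]
Now write $\varphi(nx+r,\bar y)$ in disjunctive normal form. In each
disjunct, let $\chi$ collect the literals with $a=0$, and make $a$ positive in
the others using $\Prime(z)\leftrightarrow\Prime(-z)$.
\end{proof}

\begin{thm}\label{thm:qe}
Under (D), there is an algorithm that converts each $L^*$-formula into a
quantifier-free one equivalent to it in $T^*$.
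\end{thm}

\begin{proof}
It is enough to treat $\exists x\,\varphi(x,\bar y)$ with $\varphi$
quantifier-free. This is equivalent to
$\bigvee_{r<n}\exists x\,\varphi(nx+r,\bar y)$, so by Lemma \ref{lem:normal}
we may assume that $\varphi$ is a pattern $\sigma$. By Lemma
\ref{lem:dichotomy},
\begin{equation}\label{eq:qe}
\exists x\,\sigma(x,\bar y)\iff\theta_\sigma(\bar y)\vee
\bigvee_{i\in I}\ \bigvee_{|e|\leq N}
\sigma\left(\fl{\frac{e-y_i}{a_i}},\bar y\right),
\end{equation}
and the right side has no quantifiers.
\end{proof}

\section{Decidability and classification}

A quantifier-free $L^*$-sentence can be evaluated in $\Zz$ by direct
calculation, so Theorem \ref{thm:qe} gives the first part of Theorem
\ref{thm:main}.

\begin{cor}
Under (D), the theories $T^*$ and $T$ are decidable.\qed
\end{cor}

For the second part we work in a monster model of $T^*$. Our reference for
dividing, forking and supersimplicity is \cite{TZ}. As in \cite{KS}, $U$-rank
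means the foundation rank of forking, also called $SU$-rank.

\begin{thm}\label{thm:rank}
Assume (D). If $x$ is a single variable and $\varphi(x,\bar c)$ has
infinitely many solutions, then $\varphi(x,\bar c)$ does not fork over any
set. Consequently $T^*$ and $T$ are supersimple of $U$-rank $1$.
\end{thm}

\begin{proof}
A forking formula implies a finite disjunction of dividing formulas, so it
suffices to prove the first assertion for dividing. Let
$\langle\bar c_\alpha\mid\alpha<\omega\rangle$ be indiscernible with
$\bar c_0=\bar c$, and let $l\geq1$. We need a common solution of the
formulas $\varphi(x,\bar c_\alpha)$, $\alpha<l$.

By Theorem \ref{thm:qe} and Lemma \ref{lem:normal}, there are $n,r$ and a
formula $\chi(\bar y)\wedge\sigma(x,\bar t(\bar y))$ which implies
$\varphi(nx+r,\bar y)$ and has infinitely many solutions when $\bar y=\bar c$.
Put $\bar b_\alpha=\bar t(\bar c_\alpha)$. These tuples form an indiscernible
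sequence, and each is unobstructed for $\sigma$ by Lemma \ref{lem:dichotomy}.
Since $\chi(\bar c_\alpha)$ holds for all $\alpha$, it is enough to solve
$\bigwedge_{\alpha<l}\sigma(x,\bar b_\alpha)$. This is again an instance of a
pattern, so by Lemma \ref{lem:dichotomy} we only have to check (A) and (B) for
it.

The residue of $b_{\alpha,i}$ modulo $p$ is determined by its type, and so is
independent of $\alpha$. Thus a witness to (B) for $\bar b_0$ serves for all
the $\bar b_\alpha$ at once.

If (A) fails, then $a_i=a_j$ and $b_{\alpha,i}=b_{\beta,j}$ for some $i\in I$,
$j\in J$ and $\alpha,\beta<l$. Here $\alpha\neq\beta$, as $\bar b_\alpha$ is
unobstructed. If $\alpha<\beta$, indiscernibility gives
\[
b_{1,i}=b_{2,j}=b_{0,i}=b_{1,j},
\]
contradicting (A) for $\bar b_1$. If $\alpha>\beta$, exchange $i$ and $j$ in
this line. This proves the first assertion.

So every forking extension of a $1$-type is algebraic, and non-algebraic
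$1$-types have rank $1$. We recall why supersimplicity follows. Given
$d_1,\dots,d_k$ and a set $B$, choose a finite $B_0\subseteq B$ such that each
$d_i$ which is algebraic over $Bd_{<i}$ is algebraic over $B_0d_{<i}$. Then
$\tp(d_i/Bd_{<i})$ does not divide over $B_0d_{<i}$, for each $i$. By left
transitivity of non-dividing, which holds in every theory
\cite[Section 7.1]{TZ}, $\tp(d_1\dots d_k/B)$ does not divide over $B_0$.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:IP}
Under (D), the formula $\Prime(x+y)$ has the independence property. In
particular, $T$ is unstable.
\end{prop}

\begin{proof}
Let $k\geq1$ and $s\subseteq\{0,\dots,k-1\}$. The set
$\{x+j\cdot k!\mid j\in s\}$ is admissible: for $p\leq k$ take $x=1$, and for
$p>k$ at most $k$ residues are excluded. Lemma \ref{lem:composite} gives $m$
such that, for $0\leq j<k$, we have $\Prime(m+j\cdot k!)$ if and only if
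$j\in s$.
\end{proof}

Finally we remove (D) from this proposition. We use two classical facts.
Chebyshev's bound \cite[Theorem 7]{HW} says that for some $c>0$ and all
$X\geq2$ there are at least $cX/\log X$ primes up to $X$. The Sauer--Shelah
lemma \cite{Sau,She} says that a family of more than $(k+1)^d$ subsets of a
set of size at most $k$ shatters some set of size $d+1$. The random choice
below is the one in Dudley's packing argument \cite{Dud}. The result concerns
only the ordinary independence property, and not the $n$-independence for
$n\geq2$ that is also discussed in \cite{KS}.

\begin{thm}\label{thm:IP}
Unconditionally, $\Prime(x+y)$ has the independence property in $T$.
\end{thm}

\begin{proof}
Fix $d$, let $X$ be a sufficiently large integer, and put $\lambda=\log X$.

Let $1\leq h<X$. As $h$ has at most $\log_2X$ prime factors, Chebyshev's
bound gives a prime $q\leq\lambda^2$ not dividing $h$. For each prime $p$ with
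$q<p\leq X$, one of $p+h,\dots,p+(q-1)h$ is a proper multiple of $q$. Hence
for some $0\leq j<q$ the number $m=p+jh$ is prime and $m+h$ is not. We have
$m\leq\lambda^2X$, and each $m$ arises from at most $q$ primes $p$. By
Chebyshev's bound again, at least $X/\lambda^4$ integers
$m\in[1,\lambda^2X]$ satisfy $\Prime(m)\wedge\neg\Prime(m+h)$.

Now let $0\leq u<v<X$. Taking $h=v-u$ and $z=m-u$, we see that a proportion
at least $\lambda^{-7}$ of the integers $z\in[-X,\lambda^2X]$ \emph{separate}
$u$ from $v$, in the sense that $\Prime(u+z)\wedge\neg\Prime(v+z)$. Pick
$k=\lceil\lambda^9\rceil$ integers from this interval, uniformly and
independently. The probability that some pair $u<v$ is separated by none of
them is at most $X^2e^{-\lambda^2}<1$. So there is a set $A$ of size at most
$k$ for which the $X$ sets $\{z\in A\mid\Prime(u+z)\}$, $0\leq u<X$, are
distinct. Since $X>(k+1)^d$, they shatter a set of size $d+1$.
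\end{proof}

\end{document}
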